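\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ord}{\operatorname{ord}_p}
\newcommand{\be}{\mathbf e}
\newcommand{\by}{\mathbf y}
\newcommand{\bw}{\mathbf w}
\newcommand{\XY}{\langle\!\langle X,Y\rangle\!\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Exact $p$-adic formulas for sums of Ap\'ery numbers]
{Exact $p$-adic formulas for sums of the Ap\'ery numbers
$\beta_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Matiyasevich and Sun showed that $\sum_{k=0}^{n-1}(11k^2+13k+4)\beta_k$ and two similar sums are divisible by $n^2$, and they found these sums modulo $p^8$ when $n$ is a prime $p>3$. We determine all sums $\sum_{k=0}^{n-1}P(k)\lambda^k\beta_k$ with a divisibility property of this kind. For every odd prime $p$, we evaluate each of them exactly at every multiple of $p$, by means of two explicit series of $p$-adic multiple zeta values. For instance, for $p>7$ we get
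\[
\sum_{k=0}^{p-1}(11k^2+13k+4)\beta_k\equiv 4p^2+20p^7\zeta_p(5)+10p^8\zeta_p(3)^2+\frac{125}2p^9\zeta_p(7)
\]
modulo $p^{10}$. We also confirm four conjectures of Z.-H. Sun on the two kinds of Ap\'ery numbers.
\end{abstract}
\maketitle

\section{Introduction}

Ap\'ery's proofs \cite{A} that $\zeta(3)$ and $\zeta(2)$ are irrational rest on the numbers
\[
A_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2\quad\text{and}\quad
\beta_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k .
\]
The latter satisfy the recurrence
\begin{equation}\label{rec}
(n+1)^2\beta_{n+1}=(11n^2+11n+3)\beta_n+n^2\beta_{n-1}.
\end{equation}

In the 1980s F. Beukers \cite{Be} and M. Coster \cite{Co} proved that
\begin{equation}\label{BC}
\beta_{mp^r-1}\equiv\beta_{mp^{r-1}-1}\quad\text{and}\quad
\beta_{mp^r}\equiv\beta_{mp^{r-1}}\pmod{p^{3r}}
\end{equation}
for all primes $p>3$ and $m,r\in\Z^+=\{1,2,\ldots\}$. In 2020 H.-Q. Cao, Yu. Matiyasevich and Z.-W. Sun \cite{CMS} showed that
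\[
s_n=\frac1{n^2}\sum_{k=0}^{n-1}(11k^2+13k+4)\beta_k,\qquad
d_n=\frac1{n^2}\sum_{k=0}^{n-1}(11k^2+9k+2)(-1)^{n-1-k}\beta_k
\]
are even integers, and that $n^2$ divides $\sum_{k=0}^{n-1}(11k^3+7k^2-1)(-1)^k\beta_k$. For a prime $n=p>3$ they determined the three sums modulo $p^8$. In particular,
\begin{equation}\label{CMS}
\sum_{k=0}^{p-1}(11k^2+13k+4)\beta_k\equiv4p^2+4p^7B_{p-5}\pmod{p^8},
\end{equation}
where the $B_k$ are the Bernoulli numbers. Less is known at other multiples of $p$. In 2024 J.-C. Liu \cite{L} found $\beta_{mp^r}-\beta_{mp^{r-1}}$ and $A_{mp^r}-A_{mp^{r-1}}$ modulo $p^{3r+1}$. Z.-H. Sun \cite[Conjectures 2.2--2.5]{S} conjectured their values modulo $p^{3r+2}$, together with analogues modulo $p^{3r+1}$ for the indices $mp^r-1$.

Two general results are close to our work. J. Rosen \cite{R} gave an algorithm, based on multiple harmonic sums, which proves congruences like \eqref{CMS} for one modulus at a time and for all large $p$. With it he expressed $A_{p-1}$ modulo $p^8$ by $p$-adic zeta values. D. Jarossay \cite{J} expanded multiple harmonic sums with upper limit $pn$ in terms of those with upper limit $n$ and $p$-adic multiple zeta values. Our aim is a closed formula for the sums above which holds to all orders at once.

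We begin by finding all sums of this type. For $\lambda\in\Q\setminus\{0\}$ and $Q\in\Q[x]$ put
\[
L_\lambda Q(x)=\lambda(x+1)^2Q(x+1)+(11x^2+11x+3)Q(x)-\lambda^{-1}x^2Q(x-1).
\]

\begin{theorem}\label{T1}
Let $\lambda\in\Q\setminus\{0\}$, $P\in\Q[x]$ and $S(n)=\sum_{k=0}^{n-1}P(k)\lambda^k\beta_k$.

{\rm(i)} We have $S(p)\equiv0\pmod p$ for all large primes $p$ if and only if $P=L_\lambda Q$ for some $Q\in\Q[x]$. In this case
\begin{equation}\label{tel}
S(n)=n^2\lambda^{n-1}\bigl(Q(n-1)\beta_n+\lambda Q(n)\beta_{n-1}\bigr)\quad\text{for all }n\in\Z^+.
\end{equation}

{\rm(ii)} Let $\lambda=\pm1$ and $j\ge2$. The numbers $S(n)/n^j$ $(n\in\Z^+)$ have a common denominator if and only if $P=L_\lambda Q$ with $Q$ divisible by $(x^2+x)^{j-2}$. The least degree of such a nonzero $P$ is $2j-2$. For $Q=(x^2+x)^{j-2}$ we have $S(n)\equiv0\pmod{2n^j}$ for all $n\in\Z^+$.
\end{theorem}

Identity \eqref{tel} is a case of the polynomial reduction of R.-H. Wang and M. X. X. Zhong \cite{WZ}, so the substance of the theorem lies in the ``only if'' parts. The sums of \cite{CMS} correspond to $(\lambda,Q)=(1,1)$, $(-1,1)$ and $(-1,x)$. Thus $s_n=\beta_n+\beta_{n-1}$ and $d_n=\beta_n-\beta_{n-1}$.

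For a prime $p$, let $\Phi(X,Y)\in\Q_p\XY$ be Deligne's $p$-adic associator \cite[Definition 2.7]{F}; the properties that we need are recalled in Section 3. Deligne's \emph{$p$-adic multiple zeta value} $\zeta_p(k_1,\ldots,k_r)$ is $(-1)^r$ times the coefficient of $X^{k_1-1}Y\cdots X^{k_r-1}Y$ in $\Phi$. It is the analogue of $\sum_{n_1>\cdots>n_r>0}n_1^{-k_1}\cdots n_r^{-k_r}$. For $k\ge2$, $\zeta_p(k)$ is the Kubota--Leopoldt value $L_p(k,\omega^{1-k})$ (see \cite[Examples 2.10]{F}). For $i=2,3$ put
\[
Z_i(x)=\sum_{r\ge0}\ \sum_{k_1,\ldots,k_r\in\{1,2,3\}}(-1)^{\#\{j\,:\,k_j\ne3\}}\,
\zeta_p(i,k_1,\ldots,k_r)\,x^{i+k_1+\cdots+k_r},
\]
and let
\[
U(x)=1+Z_3(x)-Z_2(x),\qquad V(x)=Z_2(x).
\]
Finally, put $u_n=(\beta_n+2\beta_{n-1})/5$ and $v_n=(2\beta_n-\beta_{n-1})/5$, so that
\begin{equation}\label{uv}
\beta_n=u_n+2v_n,\quad \beta_{n-1}=2u_n-v_n,\quad s_n=3u_n+v_n,\quad d_n=3v_n-u_n.
\end{equation}
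Our main result is the following identity in $\Q_p$.

\begin{theorem}\label{T2}
Let $p$ be a prime and let $n\in\Z^+$, with $n$ even if $p=2$. Then $U$ and $V$ converge at $\pm pn$, and
\begin{equation}\label{main}
\begin{pmatrix}u_{pn}\\ v_{pn}\end{pmatrix}
=\begin{pmatrix}U(pn)&-V(-pn)\\ V(pn)&U(-pn)\end{pmatrix}
\begin{pmatrix}u_n\\ v_n\end{pmatrix}.
\end{equation}
In particular, for every odd prime $p$,
\[
\sum_{k=0}^{p-1}(11k^2+13k+4)\beta_k=p^2\bigl(3U(p)+U(-p)+V(p)-3V(-p)\bigr).
\]
\end{theorem}

By \eqref{uv}, this gives an exact formula for $S(pn)$ for every sum \eqref{tel}. The restriction at $p=2$ cannot be removed (Remark \ref{two}).

The next two theorems come from truncating such identities. All congruences in them are taken in $\Z_p$.

\begin{theorem}\label{T3}
Let $p>7$ be a prime, let $n\in\Z^+$, and put $\xi_k=(pn)^k\zeta_p(k)$. Then, modulo $(pn)^8$,
\begin{align*}
s_{pn}&\equiv s_n+(s_n-2d_n)\xi_3+\frac{11s_n-2d_n}2\xi_5+\frac52s_n\xi_3^2+\frac{195s_n+110d_n}{16}\xi_7,\\
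d_{pn}&\equiv d_n-(2s_n+d_n)\xi_3-\frac{2s_n+11d_n}2\xi_5+\frac52d_n\xi_3^2+\frac{110s_n-195d_n}{16}\xi_7 .
\end{align*}
In particular, modulo $p^{10}$,
\begin{equation}\label{p10}
\sum_{k=0}^{p-1}(11k^2+13k+4)\beta_k\equiv4p^2+20p^7\zeta_p(5)+10p^8\zeta_p(3)^2+\frac{125}2p^9\zeta_p(7)
\end{equation}
and
\begin{multline*}
\sum_{k=0}^{p-1}(11k^2+9k+2)(-1)^k\beta_k\\
\equiv2p^2-10p^5\zeta_p(3)-15p^7\zeta_p(5)+5p^8\zeta_p(3)^2+\frac{25}8p^9\zeta_p(7).
\end{multline*}
\end{theorem}

\begin{theorem}\label{T4}
Let $p>3$ be a prime and let $m,r\in\Z^+$.

{\rm(i)} Put $\xi=m^3p^{3r}\zeta_p(3)$. Then, modulo $p^{3r+2}$,
\begin{align*}
\beta_{mp^r}-\beta_{mp^{r-1}}&\equiv-(2\beta_m-\beta_{m-1})\xi,\\
\beta_{mp^r-1}-\beta_{mp^{r-1}-1}&\equiv(\beta_m+2\beta_{m-1})\xi,\\
A_{mp^r}-A_{mp^{r-1}}&\equiv-\tfrac16(17A_m-A_{m-1})\xi,\\
A_{mp^r-1}-A_{mp^{r-1}-1}&\equiv\tfrac16(17A_{m-1}-A_m)\xi,
\end{align*}
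except that for $p=5$ the last two congruences are asserted modulo $5^{3r+1}$.

{\rm(ii)} If $r\ge2$, then
\[
s_{p^r}\equiv s_{p^{r-1}}+\frac{20}9p^{3r+3}B_{p-3}^2\pmod{p^{3r+4}}.
\]
\end{theorem}

\begin{remark}
These are congruences with Bernoulli numbers. Indeed, for odd $k$ with $3\le k\le p-2$, Kummer's congruences give
\[
\zeta_p(k)\equiv-(1-p^{N-1})\frac{B_N}N\pmod{p^a},\qquad N=p^{a-1}(p-1)+1-k.
\]
Thus $\zeta_p(k)\equiv B_{p-k}/k\pmod p$, and \eqref{p10} reduces to \eqref{CMS} modulo $p^8$. Theorem \ref{T3} stops at weight $7$ because, from weight $8$ on, multiple zeta values are not expected to reduce to single ones in general. Theorem \ref{T4}(i) settles the four conjectures of Z.-H. Sun mentioned above (Remark \ref{sun}). To our recollection, the congruence in (ii) modulo $p^{3r+3}$ was conjectured by P. Bala in entry A352655 of the OEIS.
\end{remark}

Section 2 contains the proof of Theorem \ref{T1}. After some lemmas on $\Phi$ in Section 3, we deduce Theorem \ref{T2} in Section 4 from a result on general binomial sums. Theorems \ref{T3} and \ref{T4} follow in Section 5.

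\section{Proof of Theorem \ref{T1}}

\begin{lemma}\label{ct}
For $n\ge0$, the number $\beta_n$ is the coefficient of $a^nb^n$ in $((1+a)(1+b)(1+a+b))^n$, and
\begin{equation}\label{alt}
\beta_n=\sum_{k=0}^n(-1)^{n-k}\binom nk\binom{n+k}k^2 .
\end{equation}
\end{lemma}

\begin{proof}
Both facts are well known. Expand $(1+a+b)^n$ by the binomial theorem, once as $((1+a)+b)^n$ and once as $((1+a)(1+b)-ab)^n$. The coefficient in question becomes the defining sum of $\beta_n$ in the first case, and the sum \eqref{alt} in the second.
\end{proof}

\begin{lemma}\label{hasse}
Let $\lambda\in\Q\setminus\{0\}$ and $W_p(t)=\sum_{k=0}^{p-1}\beta_kt^k$. There are infinitely many primes $p$ with $W_p(\lambda)\not\equiv0\pmod p$. There are also infinitely many primes $p$ with $W_p(\lambda)\equiv0$ and $W_p'(\lambda)\not\equiv0\pmod p$.
\end{lemma}

\begin{proof}
Consider the plane cubic $E$ (cf. \cite{SB}) defined by
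\[
g:=abc-\lambda(a+c)(b+c)(a+b+c)=0.
\]
It is smooth at its five points with $abc=0$, which are rational. At a singular point $(a:b:1)$ with $ab\ne0$ we would have $1+a+b\ne0$, and logarithmic differentiation would give $a^2=1+b$ and $b^2=1+a$. Then $a=b=(1\pm\sqrt5)/2$ and $1/\lambda=a^5\notin\Q$. So $E$ is an elliptic curve over $\Q$.

Let $p$ be large. By Lemma \ref{ct}, the coefficient of $(abc)^{p-1}$ in $g^{p-1}$ is
\[
\sum_{k=0}^{p-1}\binom{p-1}k(-\lambda)^k\beta_k\equiv W_p(\lambda)\pmod p.
\]
It vanishes modulo $p$ exactly when $E$ is supersingular at $p$ \cite[Proposition IV.4.21]{H}. Every elliptic curve over $\Q$ has infinitely many supersingular primes, by Elkies \cite{E}. It also has infinitely many ordinary primes, since the trace of Frobenius is $2$ modulo $3$ at the primes that split completely in $\Q(E[3])$.

It remains to exclude a multiple root, which we do by Igusa's classical argument. By \eqref{rec},
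\[
t(1-11t-t^2)W_p''+(1-22t-3t^2)W_p'-(3+t)W_p\equiv0\pmod p,
\]
and $\lambda(1-11\lambda-\lambda^2)\not\equiv0\pmod p$. If $\lambda$ were a root of $W_p$ modulo $p$ of multiplicity $e\ge2$, this would give $p\mid e(e-1)$. That is impossible because $e<p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Let $\rho(n)$ be the right-hand side of \eqref{tel}, with $\rho(0)=0$. By \eqref{rec} we have $\rho(k+1)-\rho(k)=L_\lambda Q(k)\lambda^k\beta_k$. This proves \eqref{tel} and the ``if'' part.

Since $\lambda+11-\lambda^{-1}\ne0$, we have $\deg L_\lambda Q=\deg Q+2$. Hence any $P$ has a unique expression $P=L_\lambda Q+a+bx$ with $a,b\in\Q$. For large $p$, \eqref{tel} gives
\[
S(p)\equiv aW_p(\lambda)+b\lambda W_p'(\lambda)\pmod p.
\]
Suppose that this vanishes for all large $p$. The second set of primes in Lemma \ref{hasse} gives $b=0$, and then the first gives $a=0$.

(ii) The ``if'' part follows from \eqref{tel}. For $Q=(x^2+x)^{j-2}$ we get
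\[
S(n)/n^j=\pm\bigl((n-1)^{j-2}\beta_n\pm(n+1)^{j-2}\beta_{n-1}\bigr).
\]
Every $\beta_n$ is odd, because $\binom nk\binom{n+k}k=\binom{n+k}{2k}\binom{2k}k$ is even for $k>0$. So $S(n)/n^j$ is even.

Conversely, suppose that the $S(n)/n^j$ have a common denominator and that $P\ne0$. By (i), $P=L_\lambda Q$. Write $Q(x-1)=ax^w+O(x^{w+1})$ and $Q(x)=bx^w+O(x^{w+1})$ with $(a,b)\ne(0,0)$. If $w<j-2$, then \eqref{tel} shows that $a\beta_n+\lambda b\beta_{n-1}\to0$ in $\Q_7$, both along $n=7^r$ and along $n=2\cdot7^r$. By \eqref{BC}, the vector $(\beta_n,\beta_{n-1})$ is congruent modulo $7$ to $(3,1)$ in the first case and to $(19,3)$ in the second. These two vectors are independent modulo $7$, so $a=b=0$, a contradiction. Hence $w\ge j-2$, which means that $(x^2+x)^{j-2}$ divides $Q$. In particular $\deg P\ge2j-2$.
\end{proof}

\section{Some lemmas}

Fix a prime $p$. Let $R$ be the $p$-adic completion of $\Z_p[1/z,1/(z-1)]$. Each element of $R$ has a unique expansion
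\[
a+\sum_{j\ge1}b_jz^{-j}+\sum_{j\ge1}c_j(z-1)^{-j}\qquad(a,b_j,c_j\in\Z_p,\ \ b_j,c_j\to0).
\]
Let $R_0$ be the subring where all $b_j$ vanish, and $R_1$ the subring where all $c_j$ vanish. Elements of $R_i$ can be evaluated at $z=i$ and at $z=\infty$. Partial fractions give
\begin{equation}\label{split}
R=R_0+R_1,\qquad R_0\cap R_1=\Z_p,\qquad R_0[z]\cap R_1[z]=\Z_p[z].
\end{equation}

Put $\phi_0=z^p$ and $\phi_1=1+(z-1)^p$. Then $\phi_1-\phi_0=p\delta$, where $\delta\in\Z[z]$ and $\deg\delta<p$. By the geometric series, $g/(\phi_0-1)\in R_0$ and $g/\phi_1\in R_1$ for every $g\in\Z[z]$ of degree at most $p$. We write
\[
\Omega(z)=\frac Xz+\frac Y{z-1},\qquad \Omega_i=\phi_i'\,\Omega(\phi_i)\quad(i=0,1).
\]

We use the following known properties of $\Phi$.

\begin{enumerate}
\item[(a)] There is a series $G^\dagger\in R_0[1/p]\XY$ with constant term $1$ such that $G^\dagger|_{z=0}=1$ and
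\[
\frac{dG^\dagger}{dz}=\Omega\,G^\dagger-G^\dagger\Bigl(\frac Xz+\frac{z^{p-1}}{z^p-1}\Phi^{-1}Y\Phi\Bigr)
\]
(see \cite[Introduction and Theorem 2.14]{F}, and also \cite[\S1.1.3]{J}).
\item[(b)] $\Phi$ is group-like and has no linear terms, so that $\Phi(0,Y)=1$. Moreover $\zeta_p(2)=0$, and the values $\zeta_p(k_1,\ldots,k_r)$ satisfy the regularized double shuffle relations (see \cite{F} and \cite[Theorem 7.1]{FJ}).
\end{enumerate}

The \emph{weight} of a word in $X,Y$ is its length. Put
\[
\nu_w=\min_{j\ge w}\bigl(j-\ord(j!)\bigr).
\]
Then $\nu_w\ge1$ for $w\ge1$, and $\nu_w\to\infty$ if $p$ is odd. Also $\nu_w+\nu_{w'}\ge\nu_{w+w'}$, because binomial coefficients are integers. Call a series in $R\XY$ \emph{good} if its constant term is $1$ and its part of weight $w$ is divisible by $p^{\nu_w}$ for every $w$. The good series form a group. A good series stays good when $Y$ is replaced by $\varphi^{-1}Y\varphi$ with $\varphi$ good.

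Let $\Theta(z,h)$ be the power series in $h$ determined by $\partial_h\Theta=\Omega(z+h)\Theta$ and $\Theta(z,0)=1$. Put $T=\Theta(\phi_0,\phi_1-\phi_0)$.

\begin{lemma}\label{taylor}
{\rm(i)} $T$ is a well-defined good series, and $T'=\Omega_1T-T\Omega_0$.

{\rm(ii)} Replace $X,Y$ by square matrices over $\Z_p$, divisible by $2$ if $p=2$. Then every polynomial solution of $\bw'=\Omega\bw$ over $\Q_p$ satisfies $\bw(\phi_1)=T\bw(\phi_0)$.
\end{lemma}

\begin{proof}
(i) The coefficient in $\Theta$ of a word of weight $w\ge1$ is a $w$-fold iterated integral of $dh/(z+h)$ and $dh/(z-1+h)$. So it is a power series in $h/z$ and $h/(z-1)$. Its part of degree $j$ is a sum of terms with integer numerators and with denominators $j_1\cdots j_w$, where $0<j_1<\cdots<j_w=j$. In $T$ both variables are replaced by elements of $pR$. The part of degree $j$ then has $p$-adic order at least
\begin{equation}\label{est}
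j-\min\bigl(\ord(j!),\,w\log j/\log p\bigr).
\end{equation}
Hence each coefficient converges in $R$, and $T$ is good.

The series $\partial_z\Theta-\partial_h\Theta+\Theta\,\Omega(z)$ satisfies the same linear equation in $h$ as $\Theta$, and it vanishes at $h=0$. So it is zero. The chain rule now gives the formula for $T'$.

(ii) We have $\bw(z+h)=\Theta(z,h)\bw(z)$, since both sides solve the same initial value problem in $h$. Substitute $(\phi_0,p\delta)$ for $(z,h)$. The resulting double series over $w\le j$ converges unconditionally by \eqref{est}; for $p=2$ we also use the factor $2^w$ coming from the matrices. So it may be summed in either order, which gives (ii).
\end{proof}

The next lemma makes Deligne's construction of the Frobenius structure \cite{D} explicit. The bound for $p$-adic multiple zeta values contained in it goes back to Akagi, Hirose and Yasuda and to Chatzistamatiou \cite{Ch}. We include a proof because we also need the factorization.

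\begin{lemma}\label{glue}
Put $\varphi=\Phi(pX,pY)$, and let a tilde denote the substitution of $\tilde Y=\varphi^{-1}Y\varphi$ for $Y$. There are good series $G_i\in R_i\XY$ $(i=0,1)$ such that
\begin{gather}
G_0(0)=1,\qquad G_1(1)=\varphi,\qquad G_0=G_1\tilde T,\label{fact}\\
G_0'+G_0\tilde\Omega_0=p\,\Omega\,G_0,\label{ode}\\
G_0(\infty)(X+\tilde Y)=(X+Y)G_0(\infty).\label{inf}
\end{gather}
In particular, $\varphi$ is good.
\end{lemma}

\begin{proof}
We first regard $\varphi=G_1(1)$ as unknown and solve \eqref{fact} by induction on the weight. The part of $G_1(\tilde T-1)$ of weight $w$ depends only on the parts of $G_1$ of lower weight, and it is divisible by $p^{\nu_w}$. It must equal the part of $G_0-G_1$ of weight $w$. By \eqref{split} and the condition $G_0(0)=1$, this determines the parts of $G_0$ and $G_1$ of weight $w$ uniquely, and both are divisible by $p^{\nu_w}$.

By Lemma \ref{taylor}(i), the series $K=(G_i'+G_i\tilde\Omega_i)G_i^{-1}$ is the same for $i=0$ and $i=1$. Here
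\[
\tilde\Omega_0=\frac{pX}z+\frac{pz^{p-1}}{\phi_0-1}\tilde Y,\qquad
\tilde\Omega_1=\frac{p(z-1)^{p-1}}{\phi_1}X+\frac{p\tilde Y}{z-1}.
\]
As $G_0XG_0^{-1}-X$ vanishes at $z=0$, the coefficients of $K-p\Omega$ lie in $R_0$. As $G_1\tilde YG_1^{-1}-Y$ vanishes at $z=1$, they lie in $R_1$. So they are constants, and they vanish at $\infty$. This proves \eqref{ode}. Multiplying \eqref{ode} by $z$ and setting $z=\infty$ gives \eqref{inf}.

It remains to show that $\varphi$ equals $\varphi^*:=\Phi(pX,pY)$. By (a), the series $G^*=G^\dagger(pX,pY)$ satisfies \eqref{ode} with $Y^*=(\varphi^*)^{-1}Y\varphi^*$ in place of $\tilde Y$. Suppose that $G_0-G^*$ and $\tilde Y-Y^*$ vanish in weights below $w$. Their parts $g$ and $y$ of weight $w$ then satisfy
\[
g'=-\frac{pz^{p-1}}{z^p-1}\,y,\qquad g(0)=0 .
\]
Since $g'=O(z^{-2})$ at $\infty$, we get $y=0$ and then $g=0$. By induction $\tilde Y=Y^*$. So $\varphi^*\varphi^{-1}$ commutes with $Y$, and is therefore a series in $Y$ alone.

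We may thus set $X=0$. Then $\varphi^*=1$ by (b), and
\[
\tilde T=\exp\Bigl(Y\log\frac{(z-1)^p}{z^p-1}\Bigr).
\]
This series has coefficients in $R_0$, and it equals $1$ at $z=0$ because the $p$-adic logarithm of $\pm1$ is $0$. The uniqueness in the first paragraph gives $G_1=1$, so $\varphi=1$ when $X=0$. Hence $\varphi^*\varphi^{-1}=1$.
\end{proof}

\begin{lemma}\label{low}
We have
\begin{align*}
U(x)&=1+2\zeta_p(3)x^3+5\zeta_p(5)x^5+\frac52\zeta_p(3)^2x^6+\frac{45}8\zeta_p(7)x^7+O(x^8),\\
V(x)&=-\zeta_p(3)x^3+\frac52\zeta_p(5)x^5+\frac{205}{16}\zeta_p(7)x^7+O(x^8).
\end{align*}
\end{lemma}

\begin{proof}
In weights at most $7$, the regularized double shuffle relations yield the standard expressions of multiple zeta values as polynomials in $\zeta(2),\zeta(3),\zeta(5),\zeta(7)$; see \cite{BBV}. By (b) these expressions hold for $\zeta_p$, with $\zeta_p(2)=0$. Thus the values of weights $2$ and $4$ vanish, and $\zeta_p(2,1)=\zeta_p(3)$. The other values that we need are listed below, with indices written as strings of digits.

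In weight $5$, as multiples of $\zeta_p(5)/2$:
\[
\begin{array}{cccc|cc}
2111&221&212&23&311&32\\\hline
2&-11&9&9&4&-11
\end{array}
\]
In weight $6$, as multiples of $\zeta_p(3)^2/2$:
\[
\begin{array}{ccccccc|cccc}
21111&2211&2121&2112&222&231&213&3111&321&312&33\\\hline
0&2&1&-2&0&-3&2&-1&6&-3&1
\end{array}
\]
In weight $7$, as multiples of $\zeta_p(7)/16$:
\begin{gather*}
\begin{array}{cccccccc}
211111&22111&21211&21121&21112&2221&2212&2122\\\hline
16&-176&272&-288&160&157&150&-291
\end{array}\\
\begin{array}{ccccc}
2311&2131&2113&232&223\\\hline
10&-4&122&150&-291
\end{array}\\
\begin{array}{ccccccc}
31111&3211&3121&3112&322&331&313\\\hline
48&-221&122&-109&157&122&-4
\end{array}
\end{gather*}
Adding these with the signs in the definition of $Z_i$, we get the stated expansion of $V=Z_2$, and
\[
Z_3(x)=\zeta_p(3)x^3+\frac{15}2\zeta_p(5)x^5+\frac52\zeta_p(3)^2x^6+\frac{295}{16}\zeta_p(7)x^7+O(x^8).
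\]
The expansion of $U$ follows.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We first treat a more general class of sums. Let $a_1,\ldots,a_l$ be nonzero integers, not all of the same sign, and put
\[
f(t)=\prod_{i=1}^l(1+a_it)=1+f_1t+\cdots+f_lt^l.
\]
For an integer $n\ne0$, the numbers
\[
c_k=c_k(n)=\prod_{j=1}^kf(n/j)=\prod_{i=1}^l\binom{a_in+k}k
\]
vanish for large $k$. Let $\by(n;z)$ be the column vector with the polynomial entries
\[
y_i(n;z)=\frac{\delta_{il}}{f_l}+\sum_{k\ge1}\Bigl(\frac nk\Bigr)^ic_{k-1}z^k\qquad(1\le i\le l),
\]
where $\delta_{il}$ is the Kronecker symbol. We write $\by(n)$ and $y_i(n)$ for the values at $z=1$.

Define $l\times l$ matrices on the standard basis by $M_0\be_i=\be_{i+1}$ (with $\be_{l+1}=0$) and $M_1\be_i=-f_i\be_1$. We have $zy_i'=ny_{i-1}$ for $i\ge2$, and
\[
y_1'=n\sum_{k\ge0}c_kz^k,\qquad (1-z)\sum_{k\ge0}c_kz^k=\sum_{i=1}^lf_iy_i(n;z).
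\]
Therefore
\begin{equation}\label{sys}
\by'(n;z)=n\Bigl(\frac{M_0}z+\frac{M_1}{z-1}\Bigr)\by(n;z),\qquad \by(n;0)=\be_l/f_l,
\end{equation}
and $\sum_if_iy_i(n)=0$. The problem \eqref{sys} has only one power series solution, because $kI-nM_0$ is invertible for all $k\ge1$.

Put $\Psi(x)=\Phi(xM_0,xM_1)$, write $\Psi(x)^{-1}\be_1=\sum_iq_i(x)\be_i$, and define
\[
C(x)=\sum_{i=1}^l\frac{q_i(x)}{q_1(x)}M_0^{i-1},\qquad F(x)=\Psi(x)C(x).
\]
Then $C$ commutes with $M_0$, $C\be_1=\Psi^{-1}\be_1/q_1$ and $C\be_l=\be_l$. Hence
\begin{equation}\label{cols}
F\be_1=\be_1/q_1,\qquad F\be_l=\Psi\be_l .
\end{equation}
By Lemma \ref{glue}, the coefficients of $x^w$ in $\Psi$, $C$ and $F$ have $p$-adic order at least $\nu_w-w$. Call $n$ \emph{allowed} if $n\ne0$, and $n$ is even when $p=2$. For allowed $n$ the three series converge at $pn$, and their values are congruent to $I$ modulo $pn$.

The auxiliary theorem below is a finite-rank counterpart of Jarossay's expansion \cite{J}. The reduction to finite rank comes from Levelt's rigidity argument for hypergeometric equations (cf. \cite{BH}). Hypergeometric matrices were substituted into associators earlier, for instance in \cite{F2}.

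\begin{theorem}\label{aux}
For every allowed $n$ we have $\by(pn)=F(pn)\by(n)$.
\end{theorem}

\begin{proof}
Substitute $X=nM_0$ and $Y=nM_1$ in Lemma \ref{glue}. All the series converge, since $w\ord(n)+\nu_w\to\infty$, and good series become invertible matrices. Write $\Psi=\Psi(pn)$, $C=C(pn)$ and $\tilde M_1=\Psi^{-1}M_1\Psi$. Then $\varphi$ becomes $\Psi$, and $\tilde Y$ becomes $n\tilde M_1$.

We claim that $C^{-1}\tilde M_1C=M_1$. The image of $\tilde M_1$ is spanned by $C\be_1$, so $C^{-1}\tilde M_1C\be_i=-g_i\be_1$ for some $g_i\in\Q_p$. Thus $C^{-1}(M_0+\tilde M_1)C$ is a companion matrix, with characteristic polynomial $t^l+g_1t^{l-1}+\cdots+g_l$. By \eqref{inf} it is similar to $M_0+M_1$. Hence $g_i=f_i$ for all $i$, as claimed.

It follows that $\bw(z)=C\by(n;z)$ is a polynomial solution of $\bw'=\tilde\Omega\bw$. By \eqref{fact} and Lemma \ref{taylor}(ii),
\[
\mathbf h(z):=G_0\,\bw(\phi_0)=G_1\,\bw(\phi_1).
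\]
By \eqref{split}, $\mathbf h$ has entries in $\Q_p[z]$. The first expression, together with \eqref{ode}, gives
\[
\mathbf h'=pn\Bigl(\frac{M_0}z+\frac{M_1}{z-1}\Bigr)\mathbf h,\qquad \mathbf h(0)=\be_l/f_l.
\]
So $\mathbf h(z)=\by(pn;z)$. The second expression gives $\mathbf h(1)=\Psi C\by(n)$.
\end{proof}

For the rest of this section take $f(t)=(1-t)^2(1+t)=1-t-t^2+t^3$. Then $y_3(n)=y_1(n)+y_2(n)$. Define $\beta_n=\sum_{k\ge0}\binom nk^2\binom{n+k}k$ for negative integers $n$ too; the sum is still finite. Extend $u_n$ and $v_n$ accordingly. For $k\ge1$ and $t=n/k$ we have
\[
\binom nk^2\binom{n+k}k=t^2(1+t)c_{k-1},\qquad
\binom{n-1}k^2\binom{n-1+k}k=t(1-t)^2c_{k-1}.
\]
Summing over $k$ gives $\beta_n=y_2+y_3$ and $\beta_{n-1}=y_1-2y_2+y_3$, where $y_i=y_i(n)$. Hence
\begin{equation}\label{yuv}
\by(n)=(u_n,\ v_n,\ u_n+v_n)^{\mathsf T}\qquad(n\ne0).
\end{equation}
In particular, $u_n$ and $v_n$ are the integers
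\begin{equation}\label{int}
u_n=\sum_{k\ge1}\binom nk\binom{n-1}{k-1}\binom{n+k-1}{k-1},\quad
v_n=\sum_{k\ge1}\binom nk^2\binom{n+k-1}{k-1}.
\end{equation}

\begin{lemma}\label{indep}
Let $g,h\in\Q_p[[x]]$ converge near $0$. If $g(n)u_n+h(n)v_n=0$ for all $n\in\Z^+$ with $\ord(n)$ large, then $g=h=0$.
\end{lemma}

\begin{proof}
Otherwise write $g=ax^w+O(x^{w+1})$ and $h=bx^w+O(x^{w+1})$ with $(a,b)\ne(0,0)$. Then $au_n+bv_n\to0$ as $\ord(n)\to\infty$.

For $n=1,2,6$ the vector $(u_n,v_n)$ equals $(1,1)$, $(5,7)$, $(25493,39733)$. Take $(m,m')=(1,2)$ if $p$ is odd, and $(m,m')=(2,6)$ if $p=2$. By Theorem \ref{aux}, the vectors at $mp^r$ and $m'p^r$ are congruent modulo $2p\Z_p$ to those at $m$ and $m'$. So their determinant is congruent to $2$ modulo $2p\Z_p$, and its $p$-adic order does not depend on $r$. Letting $r\to\infty$ gives $a=b=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
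A word in $M_0,M_1$ that ends in $M_0$ annihilates $\be_3$. For the other nonempty words we have
\[
M_0^{i-1}M_1M_0^{k_1-1}M_1\cdots M_0^{k_r-1}M_1\be_3=(-1)^{r+1}f_{k_1}\cdots f_{k_r}\be_i
\]
if $i,k_1,\ldots,k_r\le3$, and the result is zero otherwise. By \eqref{cols} the entries of $F$ therefore satisfy
\[
F_{21}=F_{31}=0,\qquad F_{23}=Z_2,\qquad F_{33}=1+Z_3 .
\]
In particular $U$ and $V$ converge at $\pm pn$. The last two rows of the identity in Theorem \ref{aux}, together with \eqref{yuv}, give
\begin{equation}\label{half}
u_{pn}=U(pn)u_n+U_1(pn)v_n,\qquad v_{pn}=V(pn)u_n+V_1(pn)v_n
\end{equation}
for all allowed $n$. Here $V_1=F_{22}+F_{23}$ and $U_1=F_{32}+F_{33}-V_1$.

To find $U_1$ and $V_1$ we use negative indices. Identity \eqref{alt} says that $\beta_{-n-1}=(-1)^n\beta_n$ for $n\ge0$. Hence
\[
(u_{-n},v_{-n})=(-1)^n(v_n,-u_n)\qquad(n\in\Z^+).
\]
Let $n>0$ be allowed, so that $(-1)^{pn}=(-1)^n$. The first equation of \eqref{half}, applied to $-n$, becomes
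\[
v_{pn}=U(-pn)v_n-U_1(-pn)u_n .
\]
Compare this with the second equation of \eqref{half}. Lemma \ref{indep} gives $V_1(x)=U(-x)$ and $U_1(x)=-V(-x)$, which proves \eqref{main}. The last assertion is the case $n=1$, where $u_1=v_1=1$.
\end{proof}

\begin{remark}\label{two}
Let $p=2$, and let $E(pn)$ denote the matrix in \eqref{main}. Suppose that $E$ converged on $2\Z_2$ and that \eqref{main} held for all $n\in\Z^+$. By \eqref{rec}, $(u_{n+1},v_{n+1})^{\mathsf T}=N(n)(u_n,v_n)^{\mathsf T}$ for a rational matrix $N(x)$ whose only pole is $-1$ and whose determinant is $-x^2/(x+1)^2$. Lemma \ref{indep} would give
\[
E(2x+2)N(x)=N(2x+1)N(2x)E(2x).
\]
Then $D(x)=\det E(2x)$ would satisfy $D(0)=1$ and $D(x+1)=-D(x)$. So $D-1$ would be a nonzero power series, convergent on $\Z_2$, with infinitely many zeros there. This contradicts Strassmann's theorem.
\end{remark}

\section{Proofs of Theorems \ref{T3} and \ref{T4}}

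By Lemma \ref{glue}, the terms of degree at least $w$ in $U$, $V$ or $F$, evaluated at $\pm pn$, are divisible by $n^wp^{\nu_w}$.

\begin{proof}[Proof of Theorem \ref{T3}]
For $p>7$ we have $\nu_8=8$, so the terms of degree at least $8$ may be dropped. Let $a$ and $b$ be the coefficients of $x^w$ in $U$ and $V$. If $w$ is odd, they contribute $(pn)^w(au_n+bv_n,\ bu_n-av_n)$ to $(u_{pn},v_{pn})$. By \eqref{uv}, their contribution to $(s_{pn},d_{pn})$ is
\[
(pn)^w(\kappa s_n+\mu d_n,\ \mu s_n-\kappa d_n),\qquad \kappa=\frac{4a+3b}5,\quad\mu=\frac{4b-3a}5 .
\]
By Lemma \ref{low}, for $w=3,5,7$ the pair $(\kappa,\mu)$ equals $\zeta_p(w)$ times $(1,-2)$, $(\frac{11}2,-1)$, $(\frac{195}{16},\frac{55}8)$, respectively. The terms of even degree multiply $(s_n,d_n)$ by $1+\frac52\xi_3^2$. This proves the general congruences. For the last two, take $n=1$, where $s_1=4$ and $d_1=2$.
\end{proof}

\begin{remark}
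As a numerical check, $(s_{11}-4)/11^5=66922\equiv372\pmod{11^3}$. Formula \eqref{p10} gives the same residue, since $\zeta_{11}(3)\equiv49\pmod{11^2}$, $20\zeta_{11}(5)\equiv42\pmod{11^3}$ and $\zeta_{11}(7)\equiv-1\pmod{11}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $n\in\Z^+$ and $\xi_3=(pn)^3\zeta_p(3)$. For $p>3$ we have $\nu_3=3$ and $\nu_6\ge5$. Also $\nu_5=5$, except that $\nu_5=4$ for $p=5$. Thus $\zeta_p(3)$ and $5\zeta_p(5)$ lie in $\Z_p$. Theorem \ref{T2} and Lemma \ref{low} give, modulo $(pn)^5$,
\begin{equation}\label{b5}
u_{pn}\equiv u_n+(2u_n-v_n)\xi_3,\qquad v_{pn}\equiv v_n-(u_n+2v_n)\xi_3.
\end{equation}

(i) Take $n=mp^{r-1}$. By \eqref{b5}, $(u_n,v_n)\equiv(u_m,v_m)\pmod{p^3}$. As $5r\ge3r+2$, the two congruences for $\beta$ follow from \eqref{b5} and \eqref{uv}.

For the numbers $A_n$ we apply Theorem \ref{aux} with $f(t)=(1-t^2)^2$. Write $y_i=y_i(n)$, so that $y_4=2y_2$. With $t=n/k$, the $k$th summands of $A_n$ and $A_{n-1}$ are $t^2(1+t)^2c_{k-1}$ and $t^2(1-t)^2c_{k-1}$. Hence
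\[
A_n=3y_2+2y_3,\qquad A_{n-1}=3y_2-2y_3,
\]
and in particular $y_2,y_3,y_4\in\Z_p$. By (b) and the values of weight at most $4$ in the proof of Lemma \ref{low},
\[
\Phi=1+\zeta_p(3)\sigma+(\text{terms of weight}\ge5),\qquad \sigma=[[X,Y],Y]-[X,[X,Y]].
\]
For any vector $\by$ with $M_1\by=0$ we have, modulo $\Q_p\be_1$,
\[
\sigma(M_0,M_1)\by\equiv2M_0M_1M_0\by=(4y_1-2y_3)\be_2 .
\]
The choice $\by=\be_1$ shows that $C(x)=I-4\zeta_p(3)x^3M_0+O(x^5)$. Now take $\by=\by(n)$. By \eqref{cols}, the last three entries of $F\by$ do not involve $y_1$. We obtain
\[
y_2(pn)\equiv y_2-2y_3\xi_3,\qquad y_3(pn)\equiv y_3-4y_2\xi_3\pmod{n^5p^{\nu_5}}.
\]
To the same modulus, therefore,
\begin{align*}
A_{pn}-A_n&\equiv-(8y_2+6y_3)\xi_3=-\tfrac16(17A_n-A_{n-1})\xi_3,\\
A_{pn-1}-A_{n-1}&\equiv(8y_2-6y_3)\xi_3=\tfrac16(17A_{n-1}-A_n)\xi_3 .
\end{align*}
These imply $(A_n,A_{n-1})\equiv(A_m,A_{m-1})\pmod{p^3}$ for $n=mp^{r-1}$. The modulus is divisible by $p^{5r}$, or by $5^{5r-1}$ if $p=5$, so the remaining two congruences follow.

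(ii) By \eqref{b5} and \eqref{uv}, $s_{pn}-s_n\equiv5(u_n-v_n)\xi_3\pmod{(pn)^5}$. Take $n=p^{r-1}$ with $r\ge2$. Repeated use of \eqref{b5} gives
\[
u_n-v_n\equiv u_p-v_p\equiv4p^3\zeta_p(3)\pmod{p^5}.
\]
As $5r\ge3r+4$, we get $s_{p^r}-s_{p^{r-1}}\equiv20p^{3r+3}\zeta_p(3)^2\pmod{p^{3r+4}}$. Since $\zeta_p(3)\equiv B_{p-3}/3\pmod p$, this completes the proof.
\end{proof}

\begin{remark}\label{sun}
We compare Theorem \ref{T4}(i) with the conjectures in \cite{S}. The binomial sum in Conjecture 2.2 is $u_m$, by \eqref{int}. The constant in Conjecture 2.5 is $(17A_{m-1}-A_m)/12=4y_2-3y_3$, where now $y_i=y_i(m)$. It is an odd integer, as conjectured. Indeed $y_2=\sum_k\binom mk^2\binom{m+k-1}{k-1}^2$ is an integer, and $y_3=(A_m-A_{m-1})/4$ is odd by Gessel's congruence $A_m\equiv5^m\pmod 8$ \cite{G}.

Conjectures 2.3 and 2.4 involve Liu's constants
\begin{align*}
C_m'&=\sum_{k=0}^m\binom mk^2\binom{m+k}k\bigl(2(m-k)^2-3m^2(m-k)-2k^2m\bigr),\\
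C_m&=\sum_{k=0}^m\binom mk^2\binom{m+k}k^2\bigl((m-k)^2-2km^2\bigr).
\end{align*}
Put $y_0=\sum_{k\ge0}c_k(m)$. From $\sum_{k\ge1}(kc_k-(k-1)c_{k-1})=0$ we get $y_0+m\sum_if_iy_{i-1}=0$. For the two respective choices of $f$ this yields
\begin{align*}
C_m'&=2m^2y_0-3m^3y_2-2m^3(y_0+y_1)=-5m^3v_m,\\
C_m&=m^2y_0-2m^3(y_1+2y_2+y_3)=-\tfrac1{12}m^3(17A_m-A_{m-1}).
\end{align*}
Finally, Kummer's congruences give $\zeta_p(3)\equiv\frac{B_{2p-4}}{2p-4}-2\frac{B_{p-3}}{p-3}\pmod{p^2}$ for $p>5$. For $p=5$ this holds modulo $5$, which is enough for Conjecture 2.3 because $5\mid C_m'$. Conjecture 2.4 concerns only $p>5$. So all four conjectures hold.
\end{remark}

\end{document}
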